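\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\fL}{\mathfrak L}
\newcommand{\db}{\bar\partial}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Spectral minimal partitions: short proofs of regularity\\
and of the Courant-sharp characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Helffer, Hoffmann-Ostenhof and Terracini proved that the spectral minimal
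partitions of a planar domain are regular, and that a nodal partition is minimal
only if its eigenfunction is Courant-sharp. We give short proofs of both theorems
under the original hypotheses, which allow bounded potentials, corners and cracks.
The first comes from a $\db$-equation for the Hopf differential of a weighted sum
of ground states. The second comes from a quadratic form identity and Brouwer's
theorem, and does not use the first.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

A spectral minimal partition divides a domain into $k$ pieces so that the largest
of their ground state energies is as small as possible. The planar theory rests on
the two main theorems of \cite{HHT}. One describes the shape of such a partition,
and the other says when it consists of nodal domains. Our purpose is to prove both
by elementary means.

\subsection{Definitions and notations}

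We identify $\mathbb R^2$ with $\mathbb C$, and $C^{1,+}$ means $C^{1,\gamma}$ for
some $\gamma>0$. The hypotheses are those of \cite{HHT}.

\begin{assumption}\label{ass}
The set $\Om\subset\mathbb R^2$ is open, bounded and connected, and
$V\in L^\infty(\Om)$ is real. The boundary is piecewise $C^{1,+}$ and the interior
cone property holds. Explicitly, near each $z_0\in\partial\Om$ the set $\Om$ is a
finite disjoint union of curvilinear sectors with vertex $z_0$. Each sector has an
opening in $(0,2\pi]$ and is bounded by two $C^{1,+}$ arcs, which may coincide.
\end{assumption}

Let $\la_1<\la_2\le\dots$ be the Dirichlet eigenvalues of $H=-\Delta+V$ in $\Om$.
The \emph{nodal domains} of a real eigenfunction $u$ are the components of
$\{u\ne0\}$, and $\mu(u)$ is their number. An eigenfunction for $\la_k$ with
$\mu(u)=k$ is \emph{Courant-sharp}. The least eigenvalue having an eigenfunction
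with $\mu(u)=k$ is written $L_k$, with $L_k=+\infty$ if there is none.

\begin{definition}
A \emph{$k$-partition} $\mathcal D$ consists of $k$ disjoint, nonempty, connected
open sets $D_i\subset\Om$. With $\la(D)$ the Dirichlet ground state energy of $H$
in $D$, put
\[
\fL_k=\inf_{\mathcal D}\ \max_i\la(D_i).
\]
A partition attaining the infimum is \emph{minimal}. Two partitions are
\emph{representatives} of each other if their members have the same ground states,
as elements of $H^1_0(\Om)$.
\end{definition}

\begin{definition}\label{defreg}
A partition is \emph{strong} if $\bigcup_iD_i$ is dense in $\Om$. It is
\emph{regular} if, in addition, the $D_i$ are the components of $\Om\setminus N$
for a closed set $N\subset\overline\Om$ with the following properties.
\begin{itemize}
\item[(i)] Off a finite set, $N\cap\Om$ is locally a curve of class $C^{1,\gamma}$
for all $\gamma<1$. Near each exceptional point, $N$ consists of finitely many (at
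least two) $C^{1,+}$ arcs ending there.
\item[(ii)] $N\cap\partial\Om$ is finite. Near each of its points, $N$ consists of
finitely many $C^{1,+}$ arcs ending there.
\item[(iii)] The arcs in (i) meet at equal angles, and those in (ii) cut each
sector of $\Om$ into equal angles.
\end{itemize}
\end{definition}

\subsection{Main results}

The first main theorem is \cite[Theorem 1.12]{HHT}. We include in it the existence
statement \cite[Theorem 1.11]{HHT}, which goes back to Conti, Terracini and
Verzini \cite{CTV1,CTV2}.

\begin{theorem}\label{thA}
Minimal $k$-partitions exist for every $k$, and each of them has a connected,
strong and regular representative.
\end{theorem}

The proof also covers the relaxed problem for measurable partitions
(Remark~\ref{meas}). It yields \cite[Theorem 1.14]{HHT} as well. Call a regular
partition \emph{bipartite} if it has a two-colouring in which distinct members
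sharing an arc of $N$ get different colours.

\begin{corollary}\label{corB}
A bipartite regular minimal $k$-partition is the nodal partition of an
eigenfunction with eigenvalue $\fL_k$.
\end{corollary}

In \cite{HHT}, Theorem~\ref{thA} is reached through penalized $p$-norm problems
with $p\to\infty$, the Lipschitz and gradient estimates of \cite{CTV1}, a
homological count of the interfaces, and a removability argument for the singular
set. Later treatments of optimal partitions \cite{CL,TT,OV1}, surveyed in
\cite{OV2}, work in all dimensions and use monotonicity formulas and blow-up. None
of this is needed below. A separating hyperplane in $\mathbb R^k$ gives, before any
regularity is known, weights for which the sum $U$ of the ground states satisfies
\[
\db\,(U_x-iU_y)^2=(V-\fL_k)\,U\,(U_x-iU_y).
\]
The Lipschitz bound, unique continuation and the equal angles are then read off
from this equation.

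Several ideas here are borrowed. Basing regularity on inner and outer variations
comes from \cite{GS,CL,TT}. The Hopf differential $(U_x-iU_y)^2$ is classical for
harmonic maps. The closest work is that of Lanzara, Montefusco, Nesi and Spadaro
\cite{LMNS} on segregated harmonic functions. There the differential is
holomorphic; they deduce the Lipschitz bound and recover $U$ from its square root.
To handle a potential, we apply the iteration of Hartman and Wintner \cite{HW} to
the Hopf differential rather than to the gradient. Straightening and reflecting
corners follows \cite[Section 2]{HHT}.

\medskip
The second main theorem is \cite[Theorem 1.17]{HHT}.

\begin{theorem}\label{thC}
One has $\la_k\le\fL_k\le L_k$. If either inequality is an equality, then both
are, and $\la_k$ has an eigenfunction with exactly $k$ nodal domains.
\end{theorem}

The proof in \cite{HHT} follows the eigenvalues as slits grow along the nodal set,
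treats multiple eigenvalues separately, and invokes Theorem~\ref{thA} and
Corollary~\ref{corB}. A second proof, for the Laplacian and piecewise smooth
partitions, is due to Berkolaiko, Canzani, Cox, Kuchment and Marzuola
\cite{BCCKM}, extending \cite{BKS}. It computes a Hessian on a Hilbert manifold of
equipartitions, and finds its index through a two-sided Dirichlet-to-Neumann map,
an index theorem for that map, and approximation in $H^{1/2}$.

From \cite{BKS,BCCKM} we take the idea that a nodal partition which is not
Courant-sharp can be improved without moving its singular points. From
\cite[Section 7]{HHT} we take the idea of looking at the nodal domains of $u+tv$.
The simplification is identity \eqref{key}, which replaces both the slit domains
and the shape calculus.

\subsection{Organization of the paper}

Section~\ref{s2} restates the problem in terms of functions. Section~\ref{s3}
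contains the only local analysis of the paper. Theorem~\ref{thA} and
Corollary~\ref{corB} are proved in Section~\ref{s4}, and Theorem~\ref{thC} in
Section~\ref{s5}. A reader who wants only Theorem~\ref{thC}, and knows that the
critical zeros of a planar eigenfunction are isolated, can skip Sections~\ref{s3}
and~\ref{s4}. Beyond textbook facts on Sobolev spaces and linear elliptic
equations, we use only Brouwer's theorem and the Kellogg--Warschawski theorem.

\section{Preliminaries: families with disjoint supports}\label{s2}

For a real number $\la$, specified in each argument, we write
\[
P=V-\la,\qquad q(f,g)=\int_\Om(\nabla f\cdot\nabla g+Pfg),\qquad q(f)=q(f,f).
\]
A \emph{$k$-family} is a $k$-tuple of nonzero real functions
$\phi_i\in H^1_0(\Om)$ with $\phi_i\phi_j=0$ a.e.\ for $i\neq j$. The gradient of
a Sobolev function vanishes a.e.\ on its zero set, so the $\phi_i$ are orthogonal
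both in $L^2$ and for $q$. Let $\ell_k$ be the infimum, over $k$-families, of the
largest of the $k$ Rayleigh quotients of $H$. A family attaining it is
\emph{minimal}.

\begin{lemma}\label{comp}
Let $f\in H^1_0(\Om)$ be continuous in $\Om$ and let $D$ be a component of
$\{f\ne0\}$.
\begin{itemize}
\item[(a)] $f\one_D\in H^1_0(D)$.
\item[(b)] If $f=\sum c_i\phi_i$ for a $k$-family $(\phi_i)$, then all but one of
the $\phi_i$ vanish a.e.\ in $D$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Say $f>0$ in $D$. The function $f_\varepsilon=(f-\varepsilon)^+\one_D$
vanishes near each point of $\Om\setminus D$, so it lies in $H^1(\Om)$. If
$\varphi_n\in C_c^\infty(\Om)$ tend to $f$ in $H^1$, then
$\min(f_\varepsilon,\varphi_n^+)$ has compact support in $D$ and tends to
$f_\varepsilon$. Now let $\varepsilon\to0$.

(b) The function $c_i\phi_i/f\in H^1_{\rm loc}(D)$ takes only the values $0$ and
$1$. Its gradient therefore vanishes, and it is constant. For one index the
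constant is $1$, and then the other $\phi_j$ vanish in $D$.
\end{proof}

\begin{lemma}\label{exist}
Minimal $k$-families exist, and $\la_k\le\ell_k\le\fL_k\le L_k$.
\end{lemma}

\begin{proof}
An $L^2$-normalized minimizing sequence has a subsequence converging weakly in
$H^1_0$ and strongly in $L^2$. The limit is a $k$-family, and it is minimal by
lower semicontinuity. The first inequality is the min-max principle. The second
holds because the ground states of a partition form a family. For the third, take
nodal domains as a partition and use Lemma~\ref{comp}(a).
\end{proof}

\section{The zero set of a stationary function}\label{s3}

In this section $G\subset\mathbb C$ is open and connected, $P$ is any real
function in $L^\infty(G)$, and $\db=\frac12(\partial_x+i\partial_y)$. We write
$B_R=\{|z|<R\}$.

\begin{definition}
For a real $U\in H^1_{\rm loc}(G)$ put $\omega=\omega_U=U_x-iU_y$ and
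$\Phi=\omega^2$. We call $U$ \emph{stationary} if
\begin{gather}
\db\Phi=PU\omega\quad\text{in the sense of distributions},\label{inner}\\
\int_G\big(\nabla U\cdot\nabla(\eta U)+P\eta U^2\big)=0
\quad\text{for all }\eta\in C_c^\infty(G).\label{outer}
\end{gather}
\end{definition}

A solution of $\Delta U=PU$ is stationary, since it lies in $W^{2,p}_{\rm loc}$
for all $p<\infty$ and $\db\omega=\frac12\Delta U$. Another example, with $P=0$,
is $|\Re z^{3/2}|$.

\begin{theorem}\label{local}
Let $U\not\equiv0$ be stationary, and let $0<\gamma<1$.
\begin{itemize}
\item[(a)] $\Phi$ is continuous and $U$ is locally Lipschitz. In $\{U\neq0\}$, $U$
is a $C^1$ solution of $\Delta U=PU$.
\item[(b)] The set $\{U=0\}$ has measure zero. The set $\{U=\Phi=0\}$ of
\emph{singular} zeros has no accumulation point in $G$.
\item[(c)] Near a nonsingular zero, $|U|=|\widetilde U|$ for a function
$\widetilde U\in C^{1,\gamma}$ with nonvanishing gradient.
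\item[(d)] Near any zero $z_0$, the set $\{U=0\}$ consists of $m\ge2$ arcs that
meet only at $z_0$, are $C^{1,\gamma}$ up to $z_0$, and form equal angles there.
\end{itemize}
\end{theorem}

We use two standard facts about $\db$ (see \cite[Chapter 4]{AIM}). First, if
$g\in L^1_{\rm loc}$ and $\db g\in L^p_{\rm loc}$ with $1<p<\infty$, then
$g\in W^{1,p}_{\rm loc}$. Second, if $f$ is bounded in $B_R$, its Cauchy transform
$Tf=\frac1{\pi z}*(f\one_{B_R})$ is of class $C^{0,\gamma}$, solves $\db Tf=f$ in
$B_R$, and satisfies $|Tf|\le2R\|f\|_\infty$.

\begin{proof}
(a) All spaces here are local. As $U\in L^6$ and $\omega\in L^2$, the right side
of \eqref{inner} is in $L^{3/2}$. Hence $\Phi\in W^{1,3/2}\subset L^6$, so
$\omega\in L^{12}$ and $U$ is continuous. Now the right side is in $L^{12}$, so
$\Phi$ is continuous. Since $|\nabla U|^2=|\Phi|$, $U$ is locally Lipschitz.
By approximation, \eqref{outer} then holds for Lipschitz $\eta$ with compact
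support. Taking $\eta=\varphi/U$ with $\varphi\in C_c^\infty(\{U\ne0\})$ gives
$\Delta U=PU$ in $\{U\neq0\}$, and so $U$ is $C^1$ there.

\medskip
(b) Place a zero of $U$ at the origin. Choose $R$ with $\overline{B_R}\subset G$
and $8R^2\|P\|_\infty\le1$. For $0<|z|\le R$ and $n\geq0$ set
\[
g_n=\Phi/z^n,\qquad f_n=\db g_n=PU\omega/z^n,\qquad M_n=\sup|g_n| .
\]
Suppose that $M_n<\infty$, as is the case for $n=0$. Then
$|\nabla U|\le M_n^{1/2}r^{n/2}$ in $B_r$. Since $U(0)=0$, this gives
$|U\omega|\le M_n|z|^{n+1}$, and so
\begin{equation}\label{fn}
|f_n|\le\|P\|_\infty M_n|z|.
\end{equation}
The function $g_n-Tf_n$ is bounded and holomorphic in the punctured disc, so it
extends holomorphically to $B_R$. Thus $g_n$ is $C^{0,\gamma}$ near $0$. Moreover
$\|Tf_n\|_\infty\le M_n/4$, and the maximum principle gives
$M_n\le M_0R^{-n}+M_n/2$, that is,
\begin{equation}\label{Mn}
M_n\le2M_0R^{-n}.
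\end{equation}
If $g_n(0)=0$, then $g_{n+1}=o(1/|z|)$, while $f_{n+1}=f_n/z$ is bounded by
\eqref{fn}. So $g_{n+1}-Tf_{n+1}$ has a removable singularity as well, and
$M_{n+1}<\infty$.

If this induction never stops, \eqref{Mn} gives $|\Phi(z)|\le2M_0(|z|/R)^n$ for
all $n$, so $U\equiv0$ in $B_R$. Otherwise, for some $n\ge0$ we have near $0$
\begin{equation}\label{factor}
\Phi=z^ng,\qquad g\in C^{0,\gamma},\qquad g(0)\ne0 .
\end{equation}
In the second case $\{U=0\}$ has measure zero near $0$, because $\Phi=0$ a.e.\ on
it. Consequently the interior of $\{U=0\}$ is closed in $G$, and hence empty. So
\eqref{factor} holds at every zero, and (b) follows.

\medskip
(c) After rotating and multiplying $U$ by a constant, we may assume $g(0)=1$ in
\eqref{factor}. At a nonsingular zero $n=0$. Put $\psi=\sqrt g$ in a small disc.
In $\{U\ne0\}$ the function $\sigma=\psi/\omega$ is continuous with values $\pm1$.
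Let $\widetilde U=\sigma U$ there, and $\widetilde U=0$ elsewhere. Along a segment,
$\sigma$ can change only by passing through a zero of $U$, so $\widetilde U$ is
locally Lipschitz. By (b),
\begin{equation}\label{root}
\widetilde U_x-i\widetilde U_y=\psi
\end{equation}
almost everywhere. Hence $\widetilde U\in C^{1,\gamma}$ and \eqref{root} holds
everywhere.

\medskip
(d) For general $n$, make the same construction on the universal cover of a small
punctured disc, with $z=re^{i\theta}$, $\theta\in\mathbb R$, and
$\psi=z^{n/2}\sqrt g$. Let $m=n+2$. Multiplied by $z$, equation \eqref{root} reads
\[
r\widetilde U_r-i\widetilde U_\theta=r^{m/2}A,\qquad
A=e^{im\theta/2}\sqrt g=e^{im\theta/2}+O(r^\gamma).
\]
Integrating the real part from $r=0$, and taking the imaginary part, we find
\[
\tfrac m2\,r^{-m/2}\,\widetilde U=\cos\tfrac{m\theta}2+O(r^\gamma),\qquad
r^{-m/2}\,\widetilde U_\theta=-\sin\tfrac{m\theta}2+O(r^\gamma).
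\]
So for small $r$ the zeros of $U$ on the circle $|z|=r$ are exactly $m$ points
\[
z_j(r)=re^{i\theta_j(r)},\qquad \theta_j(r)=(2j+1)\pi/m+O(r^\gamma).
\]
By the implicit function theorem, $r\theta_j'=\Re A/\Im A=O(r^\gamma)$. Thus, up
to $r=0$, $\theta_j$ is $C^{0,\gamma}$ and $z_j$ is Lipschitz. It follows that $A$
is $C^{0,\gamma}$ along the arc. Then so are $r\theta_j'$ and
$z_j'=e^{i\theta_j}(1+ir\theta_j')$, and $z_j'(0)=e^{i(2j+1)\pi/m}$.
\end{proof}

\section{Regularity of minimal partitions}\label{s4}

In this section $\la=\ell_k$ and $(\phi_i)$ is any minimal $k$-family. Thus
$q(\phi_i)\le0$ for all $i$, while no $k$-family has $q<0$ on all its members.

\subsection{In the interior}

Let $X\in C_c^\infty(\Om;\mathbb C)$ be a vector field with flow $\Psi_t$, and let
$\eta\in C_c^\infty(\Om;\mathbb R)$. For small $t$, the linear map
$f\mapsto f^t=((1+t\eta)f)\circ\Psi_t$ takes $k$-families to $k$-families. For
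$f\in H^1_0(\Om)$,
\begin{equation}\label{var}
\delta f(X,\eta):=\frac12\frac{d}{dt}\Big|_{t=0}q(f^t)
=\Re\int\big(\omega_f^2\,\db X+Pf\omega_fX\big)+q(f,\eta f).
\end{equation}
Indeed, by a change of variables, the derivative of
$\int|\nabla(f\circ\Psi_t)|^2$ is the integral of
\[
2\nabla f\cdot DX\,\nabla f-|\nabla f|^2\operatorname{div}X
=2\Re(\omega_f^2\,\db X).
\]
In the potential term we do not change variables. We use instead that
$f\circ\Psi_t$ is differentiable in $L^2$, with derivative
$X\cdot\nabla f=\Re(\omega_fX)$, so no smoothness of $V$ is required. Replacing
$X$ by $iX$ in \eqref{var}, we see that $f$ is stationary if and only if
$\delta f=0$.

\begin{lemma}\label{mult}
There are $a_1,\dots,a_k>0$ such that $U=\sum a_i\phi_i$ is stationary in $\Om$.
\end{lemma}

\begin{proof}
As $(X,\eta)$ varies, the vectors $(\delta\phi_i(X,\eta))_{i\le k}$ fill a linear
subspace of $\mathbb R^k$. It misses the open negative orthant, since otherwise
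$q(\phi_i^t)<0$ for all $i$ and small $t>0$. Separating these two convex sets, we
get a nonzero vector $(a_1^2,\dots,a_k^2)$, with $a_i\ge0$, orthogonal to the
subspace. Since $q(U^t)=\sum a_i^2q(\phi_i^t)$, we have $\delta U=0$. By
Theorem~\ref{local}(b), $U\ne0$ a.e. Hence no $a_i$ is zero.
\end{proof}

\begin{proposition}\label{interior}
The set $\{U\neq0\}$ has exactly $k$ components $D_1,\dots,D_k$. With a suitable
labelling, $\phi_i$ is a ground state of $D_i$, and $\la(D_i)=\ell_k=\fL_k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{comp}(b), each component $D$ carries just one of the $\phi_i$, so
there are at least $k$ components. By Lemma~\ref{comp}(a) and
Theorem~\ref{local}(a), $U\one_D$ is a Dirichlet eigenfunction in $D$ with
eigenvalue $\ell_k$. It has constant sign, so it is a ground state. If there were
more than $k$ components, $k$ of the functions $U\one_D$ would form a minimal
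family vanishing on an open set. Lemma~\ref{mult}, applied to that family, would
contradict Theorem~\ref{local}(b). Finally $(D_i)$ is a $k$-partition, so
$\fL_k\le\ell_k$, and Lemma~\ref{exist} gives equality.
\end{proof}

In particular the $\phi_i$ are continuous, and
$Z=\{U=0\}=\Om\setminus\bigcup D_i$ is their common zero set. It does not depend
on the choice of the $a_i$.

\subsection{At the boundary}

\begin{proposition}\label{boundary}
Let $\Sigma$ be one of the sectors of $\Om$ at $z_0\in\partial\Om$. Near $z_0$,
the set $Z\cap\Sigma$ consists of finitely many (possibly no) disjoint arcs. They
end at $z_0$, are $C^{1,+}$ up to $z_0$, and cut $\Sigma$ into equal angles.
\end{proposition}

\begin{proof}
We turn $z_0$ into an interior point. Take $z_0=0$ and let $\alpha\pi$ be the
opening of $\Sigma$.

\medskip
\emph{Step 1: a conformal chart.} A power $z^\beta$, $\beta>0$, maps a $C^{1,+}$
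arc $w(s)$ issuing from $0$ to another such arc. Indeed, the derivative of
$w(s)^\beta$ with respect to $s^\beta$ is $w'(s)(w(s)/s)^{\beta-1}$, which is
H\"older continuous and nonzero. So $z^{1/\alpha}$ maps $\Sigma$ to a domain that
coincides near $0$ with a small $C^{1,+}$ Jordan domain contained in it.

The Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{Po} states that a
conformal map of a disc onto a $C^{1,+}$ Jordan domain extends to a $C^{1,+}$
diffeomorphism of the closures. It provides a conformal map $h$ of the upper unit
half-disc onto a one-sided neighbourhood of $0$ in our domain. This map is
$C^{1,+}$ with $h'\neq0$ on the closure, sends the diameter into the image of the
sides of $\Sigma$, and has $h(0)=0$. Fix an integer $p\ge\max(2,1/\alpha)$ and put
\[
F(\zeta)=h(\zeta^p)^\alpha,\qquad
\zeta\in\Gamma=\{0<|\zeta|<1,\ 0<\arg\zeta<\pi/p\}.
\]
Then $F$ maps $\Gamma$ conformally onto a neighbourhood of the vertex in $\Sigma$.
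It preserves the class of $C^{1,+}$ arcs issuing from $0$, and multiplies their
angles by $p\alpha$. Also $|F'|\le C|\zeta|^{p\alpha-1}\le C$.

For $f\in H^1_0(\Om)$, the function $\hat f=f\circ F$ lies in $H^1(\Gamma)$ and
vanishes on the two straight sides. This follows from the case $f\in C_c^\infty$
by conformal invariance and Poincar\'e's inequality. The part of $q(f)$ coming
from $F(\Gamma)$ is
\[
\int_\Gamma\big(|\nabla\hat f|^2+\hat P\hat f^2\big),\qquad
\hat P=|F'|^2\,P\circ F\in L^\infty(\Gamma).
\]

\emph{Step 2: variations along the boundary.} Consider a vector field $Y$ and a
real function $\xi$, both in $C_c^\infty(B_1)$, with $Y$ tangent to the two sides
of $\Gamma$ (so $Y(0)=0$). Restrict them to $\Gamma$, transport them by $F$, and
extend them by zero to $\Om$. Enlarge the vector space of pairs $(X,\eta)$ by
adding all these.

Each pair in the enlarged space is smooth and compactly supported on the surface
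obtained by attaching the two sides to $\Om$ through the chart $F$, and its field
is tangent to these sides. Its flow therefore preserves $\Om$, and $f\mapsto f^t$
preserves $H^1_0(\Om)$. In both charts $z$ and $\zeta$, the form $q$ is a Dirichlet
integral plus a bounded potential. So the computation of \eqref{var}, with a
partition of unity, shows that $\delta f$ exists and is linear on the enlarged
space. The proof of Lemma~\ref{mult} now applies unchanged, and gives $a_i>0$ for
which $\delta U$ vanishes on this space. In particular, the right side of
\eqref{var}, written on $\Gamma$ for $\hat U$ and $\hat P$, vanishes for all
$(Y,\xi)$ as above.

\medskip
\emph{Step 3: reflection.} The reflections in the sides of $\Gamma$ generate a
group of order $2p$. Extend $\hat U$ and $\hat P$ to invariant functions on $B_1$;
then $\hat U\in H^1(B_1)$. For arbitrary $Y,\xi\in C_c^\infty(B_1)$, the first
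variation $\delta\hat U(Y,\xi)$ on $B_1$ is unchanged if $(Y,\xi)$ is replaced by
its average over the group. The averaged field is tangent to the sides. For the
averaged pair the first variation is $2p$ times that on $\Gamma$, which is zero by
Step 2.

Hence $\hat U$ is stationary in $B_1$. By Theorem~\ref{local}, its zero set near
$0$ consists of $C^{1,+}$ arcs meeting at equal angles. The two sides of $\Gamma$
are among them. Applying $F$ to the arcs that lie between these two finishes the
proof.
\end{proof}

\subsection{Proofs of Theorem \ref{thA} and Corollary \ref{corB}}

\begin{proof}[Proof of Theorem \ref{thA}]
Let $(\phi_i)$ be a minimal family and $(D_i)$ the minimal partition given by
Proposition~\ref{interior}. This partition is strong, because $Z$ has measure
zero. Put $N=\overline Z$. By Theorem~\ref{local} and Proposition~\ref{boundary},
each point of $\overline\Om$ has a punctured neighbourhood containing no singular
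zero and no point of $N\cap\partial\Om$. By compactness, both kinds of points are
finite in number. The same two results give the rest of (i)--(iii) in
Definition~\ref{defreg}.

A minimal family exists by Lemma~\ref{exist}, so a minimal partition exists. Since
$\ell_k=\fL_k$, the ground states of any minimal partition form a minimal family,
and the corresponding $(D_i)$ is the required representative.
\end{proof}

\begin{remark}\label{meas}
In \cite[Section 3]{HHT} the members $A_i$ of a partition may be merely
measurable. A ground state of $A_i$ then minimizes the Rayleigh quotient among
functions in $H^1_0(\Om)$ vanishing a.e.\ outside $A_i$. Ground states still form
a $k$-family, so the infimum is again $\ell_k$. For a minimal partition, every
choice of ground states is a minimal family, and the proof above applies. Up to
null sets $D_i\subset A_i$ and the $D_i$ fill $\Om$, so $A_i=D_i$ a.e. Thus every
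ground state of $A_i$ has a strict sign a.e.\ in $A_i$. No two are orthogonal, so
they are all proportional, and $(D_i)$ is again a representative.
\end{remark}

\begin{proof}[Proof of Corollary \ref{corB}]
Give the ground states $\phi_i$ signs according to the colouring, and take $U$
from Lemma~\ref{mult}. A nonsingular zero has a small neighbourhood $B$ which $Z$
cuts into two connected pieces. Suppose both lay in the same $D_i$. Replacing
$D_i$ by $D_i\cup B$ would keep the partition minimal, so $\la(D_i\cup B)=\fL_k$
by Proposition~\ref{interior}. Then $\phi_i$ would be a ground state of
$D_i\cup B$ with an interior zero, which is impossible.

So $U$ has opposite signs on the two pieces, and $U=\pm\widetilde U$ is $C^1$ in
$B$ by Theorem~\ref{local}(c). By Green's formula, $\Delta U=PU$ holds across
$Z\cap B$. It therefore holds in $\Om$ minus a finite set, and hence in $\Om$,
since points have zero capacity.
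\end{proof}

\section{Minimal partitions and Courant-sharp eigenfunctions}\label{s5}

Nothing from Section~\ref{s4} is used here. The main step is the following.

\begin{proposition}\label{improve}
Let $u$ be an eigenfunction with eigenvalue $\la$ and $k$ nodal domains. If
$\la>\la_k$, then $\fL_k<\la$.
\end{proposition}

\subsection{Splitting a perturbed eigenfunction}

Let $D_1,\dots,D_k$ be the nodal domains of $u$ and put $u_i=u\one_{D_i}$. By
Theorem~\ref{local}(b), or by \cite{HW}, the zero set of an eigenfunction has
measure zero, and $S=\{u=0,\ \nabla u=0\}$ has no accumulation point in $\Om$.
Since points have zero capacity, $\mathcal T=C_c^\infty(\Om\setminus S)$ is dense
in $H^1_0(\Om)$.

\begin{lemma}\label{split}
Let $K\subset\Om\setminus S$ be compact. For all $v\in\mathcal T$ supported in $K$
with $\|v\|_\infty$ small enough, there is a $k$-family of continuous functions
$w_i(v)$ such that
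\[
\sum_iw_i(v)=u+v,\qquad w_i(0)=u_i,\qquad |w_i(v)-w_i(v')|\le|v-v'| .
\]
\end{lemma}

\begin{proof}
Call $i$ positive or negative according to the sign of $u$ in $D_i$. Write
$[y]_i=\max(y,0)$ in the first case and $[y]_i=\min(y,0)$ in the second. By the
implicit function theorem, a zero of $u$ in $K$ lies in the closure of exactly one
nodal domain of each sign. So, for indices of the same sign, the compact sets
$K\cap\overline{D_i}$ are disjoint. Choose $\chi_i\in C_c^\infty(\Om;[0,1])$ equal
to $1$ near $K\cap\overline{D_i}$, with disjoint supports for indices of the same
sign. Define
\[
w_i(v)=u_i+\chi_i\big([u+v]_i-[u]_i\big).
\]
These functions are continuous, lie in $H^1_0(\Om)$ and have the last two
properties. In particular they are nonzero for small $v$. We have $w_i(v)=u_i$ off
$K$ and $w_i(v)=\chi_i[u+v]_i$ on $K$, so at each point at most one of them is
nonzero.

The points of $K$ at which no $\chi_i$ of positive index equals $1$ form a
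relatively compact subset of $\{u<0\}$. For small $v$, therefore, one such
$\chi_i$ equals $1$ at each point of $K$ where $u+v>0$. The same holds with the
signs reversed, and so $\sum w_i(v)=u+v$.
\end{proof}

\subsection{Proof of Proposition \ref{improve}}

The linear forms $q(u_i,\cdot)$, $i<k$, are independent. Indeed, a relation among
them would give an eigenfunction $\sum_{i<k}c_iu_i$ vanishing in $D_k$. They remain
independent on the dense subspace $\mathcal T$, so there are
$e_1,\dots,e_{k-1}\in\mathcal T$ with $q(u_i,e_j)=\delta_{ij}$ for $i,j<k$.

Since $\la>\la_k$, the form $q$ is negative definite on the span of the first $k$
eigenfunctions. By density it is so on some $k$-dimensional subspace of
$\mathcal T$. That subspace contains an $e_0\ne0$ with $q(u_i,e_0)=0$ for $i<k$.
Put $v_s=e_0+\sum_{j=1}^{k-1}s_je_j$. For $s$ in a small closed ball
$B\subset\mathbb R^{k-1}$ centred at $0$,
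\[
q(v_s)<0,\qquad q(u_i,v_s)=s_i\quad(i<k).
\]
Apply Lemma~\ref{split} with $K$ the union of the supports of $e_0,\dots,e_{k-1}$,
and write $w_i=w_i(tv_s)$ for small $t>0$. The $w_i$ are $q$-orthogonal, their sum
is $u+tv_s$, and $q(u,\cdot)=0$. Hence
\begin{equation}\label{key}
q(w_i)=q(w_i,u+tv_s)=t\,q(w_i,v_s)=t\int_\Om w_i\,(H-\la)v_s .
\end{equation}
The last integral involves no derivative of $w_i$. So, by Lemma~\ref{split},
$q(w_i)$ is continuous in $s$, and $q(w_i)=ts_i+O(t^2)$ for $i<k$, uniformly on
$B$. The continuous map
\[
s\longmapsto\Big(s_i-\frac1t\,q(w_i)+\frac tk\,q(v_s)\Big)_{i<k}
\]
is thus $O(t)$, and sends $B$ into itself when $t$ is small. By Brouwer's theorem
it has a fixed point, at which
\[
q(w_i)=\frac{t^2}k\,q(v_s)<0
\]
for $i<k$. The same holds for $i=k$, because
$\sum_{i\le k}q(w_i)=q(u+tv_s)=t^2q(v_s)$.

Each set $\{w_i\ne0\}$ therefore has a component $D_i'$ with
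$q(w_i\one_{D_i'})<0$. By Lemma~\ref{comp}(a), $\la(D_i')<\la$. The $D_i'$ form a
$k$-partition, so $\fL_k<\la$. \qed

\subsection{Proof of Theorem \ref{thC}}

The inequalities are in Lemma~\ref{exist}.

Suppose $\fL_k=L_k$. Then $L_k$ is finite and has an eigenfunction $u$ with
$\mu(u)=k$. Proposition~\ref{improve} excludes $L_k>\la_k$. So
$\la_k=\fL_k=L_k$, and $u$ is Courant-sharp.

Suppose $\fL_k=\la_k$. Here we follow Courant's argument. We have $\ell_k=\la_k$.
Take a minimal family $(\phi_i)$ and a nonzero combination $u=\sum c_i\phi_i$
orthogonal to the first $k-1$ eigenfunctions. Its Rayleigh quotient is at most
$\la_k$, so $u$ is an eigenfunction for $\la_k$. Since $u\neq0$ a.e., each $\phi_i$
is nontrivial on some nodal domain, and Lemma~\ref{comp}(b) gives $\mu(u)\ge k$.
If $\mu(u)>k$, the restrictions of $u$ to $k$ nodal domains would form a minimal
family, and the same construction would give an eigenfunction vanishing on an open
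set. Hence $\mu(u)=k$, and $L_k=\la_k$. \qed

\begin{remark}
Sections~\ref{s2}, \ref{s3} and \ref{s5} make no use of the regularity of
$\partial\Om$. Theorem~\ref{thC} therefore holds for every bounded connected open
set in the plane.
\end{remark}

\end{document}
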